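\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=80pt]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newcommand{\mZ}{\mathbb{Z}}\newcommand{\mQ}{\mathbb{Q}}\newcommand{\mF}{\mathbb{F}}
\newcommand{\mC}{\mathbb{C}}\newcommand{\mA}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\perf}{\mathrm{perf}}\newcommand{\ad}{\mathrm{ad}}
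\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}
\title{Perfectly reductive group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify perfectly reductive groups over an arbitrary perfect base scheme. They need not be locally constant, even when flat and affine. They are the inner forms of groups attached to constructible sheaves of $\mZ[1/p]$-root data whose specialisation maps are isogenies. We also extend the bijection of Coulembier and Williamson with localised classifying spaces to all compact Lie groups, connected or not, and show that it matches outer automorphisms with self-equivalences. For connected Lie groups we classify the localisations at every non-empty set of primes.
\end{abstract}

\maketitle

\section*{Introduction}

A group over an algebraically closed field of characteristic $p>0$ is `perfectly reductive' if it is the perfection of a connected reductive group. Coulembier and Williamson proved that these groups are classified by root data over $\mZ[1/p]$, and that the same data classify the spaces $BK_{\frac1p}$ obtained by localising away from $p$ the classifying spaces of compact connected Lie groups \cite[Theorems~4.2.1 and~6.1.1]{CW}. In this paper we remove, one at a time, three restrictions from their result: that the base is an algebraically closed field, that the groups are connected, and that exactly one prime is inverted. We first describe these extensions and the earlier work on which they build.

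\subsection*{Families}
By a theorem of Demazure, a reductive group scheme is \'etale locally a Chevalley group \cite[XXII--XXIII]{SGA3}. For the perfect analogue, consider a perfectly finitely presented group scheme $\bG$ over a perfect scheme $S$, whose geometric fibres are perfectly reductive of locally constant dimension. We do not assume that $\bG$ is flat, affine or separated.

The literal analogue of Demazure's theorem is false. For odd $p$ there is a flat affine group over the perfect affine line whose fibre is the perfection of $PGL_2$ at the origin and that of $SL_2$ elsewhere. It is the quotient of a constant group by a finite central subgroup which is not flat. Our main result, Theorem~\ref{ThmMain}, shows that every $\bG$ is \'etale locally such a quotient. It then classifies the groups $\bG$ by pairs consisting of a \emph{constructible} sheaf of $\mZ[1/p]$-root data and a torsor under the adjoint group. The sheaf is locally constant precisely when $\bG$ is \'etale locally the perfection of a group scheme of finite presentation (Theorem~\ref{ThmConst}).

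The closest earlier result we know is that of Prasad and Yu \cite{PY} on flat affine group schemes over a discrete valuation ring with reductive reduced special fibre. Our treatment of valuation rings follows their strategy of normalising the group, which goes back to Raynaud. We pass to a general base with the descent theory of Rydh \cite{Ry} and Bhatt--Scholze \cite{BS}. The quotients above are a form of pinching, see \cite{Fe}.

\subsection*{Components and automorphisms}
Theorem~\ref{ThmDisc} gives a bijection between the perfect groups over $\overline{\mF}_p$ with perfectly reductive identity component and the homotopy types $BK_{\frac1p}$, for $K$ an arbitrary compact Lie group. The order of the component group may be divisible by $p$. Moreover, conjugacy classes of isomorphisms correspond to homotopy classes of homotopy equivalences.

Without localisation, Notbohm \cite{No} showed that $BK$ determines $K$, and the self-equivalences for connected $K$ were found in \cite{JMO2}. We rely on the classification of $\ell$-compact groups \cite{AGMV,AG}; the latter paper also treats disconnected $\ell$-compact groups by a method we imitate. The passage from characteristic $p$ to topology is due to Friedlander \cite{Fr1,Fr2}, see also \cite{FM}. We treat components only over $\overline{\mF}_p$. In families, our fibres are always connected.

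\subsection*{Other sets of primes}
For every subring $R\subsetneq\mQ$, Theorem~\ref{ThmR} shows that the localisations $BK_R$, for connected $K$, are classified by $R$-root data. This fails for $R=\mQ$. We also determine all homotopy equivalences. When infinitely many primes are inverted they can involve square roots of integers, as is classical for $SU(2)$. The proof combines \cite{AG} with the arithmetic square, used as in \cite{JMO}, and a Galois argument in the spirit of \cite{Wi,AM}.

\subsection*{Structure of the paper}
In Section~\ref{SecData} we introduce constructible root data. In Section~\ref{SecPinch} we attach groups to them, and in Section~\ref{SecClass} we prove the classification. Section~\ref{SecR} deals with localisations of classifying spaces, and Section~\ref{SecDisc} with disconnected groups. In Section~\ref{SecEx} we give examples in rank one.

\section{Constructible root data}\label{SecData}
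We fix a prime $p$, and use root data over a ring as defined in \cite[\S1]{CW}.

\subsection{Rational types}

\subsubsection{}
Every $\mZ[1/p]$-root datum has a $\mZ$-form \cite[Lemma~1.1.3]{CW}. A {\bf base} is a set $\Delta=p^{\mZ}\Delta_0$, where $\Delta_0$ is a set of simple roots of a $\mZ$-form. The Weyl group permutes the bases simply transitively. A based root datum is determined by its character module $\bX$, the set $\Delta\subset\bX$ and the functionals $\alpha^\vee:\bX\to\mZ[1/p]$ for $\alpha\in\Delta$. Its {\bf rational type} is the vector space $E=\mQ\otimes\bX$, equipped with $\Delta$ and the $\alpha^\vee$. An {\bf isogeny} of based root data is a linear map which induces an isomorphism of rational types.

\subsubsection{}
For a rational type $E$, we write $\Gamma$ for its automorphism group. We write $\cL$ for the set of full $\mZ[1/p]$-lattices $\bX\subset E$ which contain $\Delta$ and on which all $\alpha^\vee$ take values in $\mZ[1/p]$. Each $\bX\in\cL$ is a based root datum. The set $\cL$ is closed under sums and stable under $\Gamma$.

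\subsection{Sheaves of root data}

\begin{definition}\label{DefCRD}
A {\bf constructible root datum} $\cD$ on a scheme $S$ consists of an \'etale sheaf $\cX$ of $\mZ[1/p]$-modules, a subsheaf of sets $\Delta\subset\cX$ and a pairing $\cX\times\Delta\to\mZ[1/p]$, such that:
\begin{enumerate}[(a)]
\item Every affine open of $S$ has a finite partition into constructible locally closed subsets, on each of which $\cD$ is locally constant with value a based root datum.
\item For every geometric point $s$ and geometric generisation $t$ of $s$, the specialisation map $\cD_s\to\cD_t$ is an isogeny.
\end{enumerate}
\end{definition}

\subsubsection{}\label{Standard}
Let $U$ be affine and take $\bX_0\subset\bX$ in $\cL$. Every constructible subsheaf $\cX$ with $\underline{\bX}_0\subset\cX\subset\underline{\bX}$ is a constructible root datum on $U$, which we call {\bf standard}. It is determined by the finitely many constructible closed sets
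$$U_\chi=\{u\in U\mid\chi\notin\cX_u\},\qquad\chi\in\bX/\bX_0.$$

\begin{lemma}\label{LemStandard}
Every constructible root datum is \'etale locally standard.
\end{lemma}
\begin{proof}
Fix a geometric point $s$, put $\bX_0=\cX_s$ and let $E$ be its rational type. The module $\bX_0$ is free of finite rank and $\Delta_s$ has finitely many $p^{\mZ}$-orbits. Hence the identity of $\cD_s$ spreads out to a morphism from the constant datum $\cD_s$ to $\cD$ on an affine \'etale neighbourhood $U$. The locus where this is an isogeny is constructible by (a) and contains all generisations of $s$ by (b). After shrinking $U$, it is all of $U$. Then $\cX\subset\underline{E}$, with stalks in $\cL$ containing $\bX_0$. By (a) only finitely many stalks occur, and we let $\bX$ be their sum.
\end{proof}

In particular, the rational type of $\cD$ is locally constant. Where it equals $E$, the isomorphisms $E\to\mQ\otimes\cD$ form an \'etale $\Gamma$-torsor $J(\cD)$.

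\section{Split groups and their pinchings}\label{SecPinch}
All base schemes in this section and the next are perfect $\mF_p$-schemes.

\subsection{Perfect schemes}

\subsubsection{}\label{Facts}
We recall some facts from \cite[\S\S2--4]{BS}.
\begin{enumerate}[(a)]
\item A morphism is perfectly finitely presented ({\bf pfp}) if, over each affine open of the base, it is the perfection of a morphism of finite presentation. This is \'etale local on the base. Such schemes and their morphisms descend through filtered colimits of perfect rings. So does the property of being integral and surjective, by \cite[8.10.5]{EGA}.
\item Fibre products of perfect schemes are perfect, hence reduced. So morphisms between them, and their closed perfect subschemes, are determined by geometric points.
\item For perfect algebras $B,B'$ over a perfect ring, $\mathrm{Tor}_i(B,B')=0$ for $i>0$.
\item A {\bf v-cover} is a morphism of quasi-compact quasi-separated schemes along which every point with values in a valuation ring lifts, after extending the valuation ring. Integral surjections are v-covers, and v-covers are universally submersive. Perfect schemes are sheaves for the v-topology, and vector bundles satisfy v-descent.
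\end{enumerate}

\begin{lemma}\label{LemTorsor}
Let $T$ be a v-torsor over an affine scheme $S$, under a discrete group or under the perfection of a smooth affine $\mF_p$-group $H$. If $T$ has a section over a pfp v-cover, then it has sections \'etale locally.
\end{lemma}
\begin{proof}
Suppose the group is discrete. By \cite[Theorem~3.12]{Ry}, the cover is refined by a Zariski cover of a scheme $Y$, where $Y\to S$ is the perfection of a proper surjection. So $T|_Y$ is a Zariski torsor with a descent datum. \'Etale sheaves are insensitive to perfection and satisfy effective descent along proper surjections \cite[VIII, 9.4]{SGA4}. The descended sheaf is a torsor, as one sees on stalks. It is isomorphic to $T$ because $Y\to S$ is a v-cover.

In the second case, embed $H$ in $GL_n$. By \ref{Facts}(d), the induced $GL_n$-torsor is Zariski locally trivial. Locally $T$ is therefore the preimage in $GL_n$ of a section of $GL_n/H$. This section lifts \'etale locally, since $GL_n\to GL_n/H$ is smooth and surjective.
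\end{proof}

\subsection{Isogenies of split groups}
We fix a rational type $E$.

\subsubsection{}\label{Pinned}
For $\bX\in\cL$, let $\bH_{\bX}$ be the perfection of the pinned split reductive $\mF_p$-group attached to a $\mZ$-form of $\bX$. The pinning provides a point $u_\alpha\neq1$ in each simple root subgroup. By the isogeny theorem \cite[Theorem~4.3.1]{CW}, over an algebraically closed field every isogeny $\bX\to\bX'$ is induced by an isogeny $\bH_{\bX'}\to\bH_{\bX}$, unique up to conjugation by the torus. Exactly one of these respects the points $u_\alpha$, and we call it {\bf pinned}. By uniqueness, pinned isogenies are defined over $\mF_p$ and closed under composition, and $\bH_{\bX}$ is independent of the $\mZ$-form.

For $\bX_0\subset\bX$, the pinned isogeny $\bH_{\bX}\to\bH_{\bX_0}$ is the quotient by the finite \'etale central subgroup with character group $\bX/\bX_0$. A finite normal subgroup of a connected group is central. So over an algebraically closed field, all finite normal perfect subgroups of $\bH_{\bX}$ arise in this way.

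\subsubsection{}
Let $\bH^{\ad}$ be the perfect adjoint group of type $E$. It acts on each $\bH_{\bX}$ by conjugation, and $\Gamma$ acts on it by pinned automorphisms. We consider the v-sheaf of groups
$$\cA=\bH^{\ad}\rtimes\Gamma .$$
Take $a=(g,\gamma)\in\cA(U)$ with $\gamma^{-1}\bX\subset\bX'$ at all points of $U$. We write $\phi_a:\bH_{\bX',U}\to\bH_{\bX,U}$ for the pinned isogeny inducing $\gamma^{-1}$ on characters, followed by conjugation by $g$. Then $\phi_a\phi_b=\phi_{ab}$.

\begin{lemma}\label{LemIsog}
If a homomorphism $\phi:\bH_{\bX',U}\to\bH_{\bX,U}$ is an isogeny on all geometric fibres, then $\phi=\phi_a$ for a unique $a\in\cA(U)$.
\end{lemma}
\begin{proof}
Uniqueness holds on geometric fibres, hence in general. So we may work \'etale locally on $U$. After composing with a power of Frobenius, which is a pinned automorphism, $\phi$ is the perfection of a homomorphism $H'_U\to H_U$ of split reductive group schemes. The image of the standard torus of $H'_U$ is a subtorus \cite[IX, 6.8]{SGA3}, which is maximal in each fibre. It is therefore \'etale locally conjugate to the standard torus of $H_U$ \cite[Theorem~3.2.6]{Co}.

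After conjugating, we can thus assume that $\phi$ preserves the tori and induces a constant map on characters. By \cite[Theorem~4.3.1]{CW} this map is an isogeny of root data. After conjugating by a Weyl group representative, it equals $\gamma^{-1}$ for some $\gamma\in\Gamma$. Now $\phi$ sends the $u_\alpha$ to nowhere trivial sections of the simple root subgroups. The torus of $\bH^{\ad}$ acts transitively on the tuples of such sections. After a last conjugation, $\phi$ is pinned on each fibre, so it equals $\phi_{(1,\gamma)}$.
\end{proof}

\subsection{Pinching}

\subsubsection{}\label{Dual}
Take $U$ and $\bX_0\subset\bX$ as in \ref{Standard}, and let $C$ be the kernel of $\bH_{\bX}\to\bH_{\bX_0}$. For a standard $\cX$, let $Z_{\cX}\subset C\times U$ be the complement of the quasi-compact open sets $\{\chi\neq1\}\times(U\setminus U_\chi)$. This is a closed pfp subgroup, whose fibre at $u$ is the annihilator of $\cX_u$. Every closed pfp subgroup $Z\subset C\times U$ arises from a unique $\cX$, for which $U_\chi$ is the image in $U$ of $Z\cap\{\chi\neq1\}$.

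We decompose $\cO(\bH_{\bX})=\bigoplus_\chi M_\chi$ under translation by $C$. Each $M_\chi$ is a finite module over $M_0=\cO(\bH_{\bX_0})$. Let $I_\chi\subset\cO(U)$ be the radical ideal of $U_\chi$.

\begin{prop}\label{PropPinch}
The v-sheaf $\bH_{\cX}:=\bH_{\bX,U}/Z_{\cX}$ is represented by an affine pfp group scheme, with coordinate ring
\begin{equation}\label{eqB}
B=\bigoplus_{\chi\in\bX/\bX_0}I_\chi\otimes_{\mF_p}M_\chi\;\subset\;\cO(\bH_{\bX,U}).
\end{equation}
Its fibre at a geometric point $u$ is $\bH_{\cX_u}$, and $\bH_{\bX,U}\to\bH_{\cX}$ is integral and surjective.
\end{prop}
\begin{proof}
We have $I_0=\cO(U)$, $I_\chi I_\psi\subset I_{\chi+\psi}$ and $I_{p\chi}=I_\chi$. So $B$ is a perfect subring containing $\cO(\bH_{\bX_0,U})$, and $\bH_{\bX,U}\to\Spec B$ is integral and surjective.

For a perfect $\cO(U)$-algebra $\cO'$, the map $I_\chi\otimes_{\cO(U)}\cO'\to\cO'$ is injective by \ref{Facts}(c), and its image is a radical ideal by \ref{Facts}(b). Hence the formation of $B$ commutes with perfect base change. This gives the description of the fibres. It follows that the fibre square of $\bH_{\bX,U}$ over $\Spec B$ is $\bH_{\bX,U}\times_UZ_{\cX}$, since both are closed in $\bH_{\bX,U}\times_U\bH_{\bX,U}$ and have the same geometric points. Thus $\Spec B$ is the quotient sheaf. It is a group because $Z_{\cX}$ is central.

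To see that $B$ is pfp we may assume, by base change, that $\cO(U)$ is the perfection of a finitely generated $\mF_p$-algebra. For each $\chi$ choose finitely many functions $f$ defining $U_\chi$, and finitely many generators $m$ of $M_\chi$. Let $q$ run over the powers of $p$ which act trivially on $\bX/\bX_0$. The $f^{1/q}$ together generate $I_\chi$, and for each $q$ the $m^{1/q}$ generate $M_\chi$. So the elements $f\otimes m$ generate $B$ as a perfect algebra over $\cO(\bH_{\bX_0,U})$.
\end{proof}

\section{Perfectly reductive group schemes}\label{SecClass}

\subsection{Main result}

\begin{definition}
A {\bf perfectly reductive $S$-group} is a pfp group scheme over $S$ whose geometric fibres are perfectly reductive and have locally constant dimension.
\end{definition}

By \cite[Theorem~4.1.1]{CW}, the first condition on the fibres says that they are connected and affine, without non-trivial perfect normal unipotent subgroups. For a constructible root datum $\cD$, let $\bH^{\ad}_{\cD}$ be the twist of $\bH^{\ad}$ by the torsor $J(\cD)$.

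\begin{theorem}\label{ThmMain}
Let $S$ be a perfect scheme.
\begin{enumerate}
\item The perfectly reductive $S$-groups are precisely the group schemes which are \'etale locally of the form $\bH_{\cX}$. In particular, they are affine over $S$.
\item The groupoid of perfectly reductive $S$-groups is equivalent to the groupoid of pairs $(\cD,P)$, where $\cD$ is a constructible root datum on $S$ and $P$ is an \'etale $\bH^{\ad}_{\cD}$-torsor. The stalks of $\cD$ are the based root data of the geometric fibres.
\end{enumerate}
\end{theorem}

Over an algebraically closed field we recover \cite[Theorem~4.2.1]{CW}. Over any perfect field, $\cD$ is a based root datum with a continuous Galois action.

\subsubsection{Idea of the proof}
A {\bf covering} of $\bG$ over an $S$-scheme $U$ is an integral surjective homomorphism $\bH_{\bX,U}\to\bG_U$. Over a valuation ring with algebraically closed fraction field, we show that the normalisation of $\bG$ is a covering. Hence coverings exist v-locally. They are unique up to $\cA$, so they exist \'etale locally. The kernel of a covering then determines $\cD$.

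\subsection{Valuation rings}
Let $V$ be a valuation ring of characteristic $p$ with algebraically closed fraction field $F$. It is perfect and strictly henselian.

\begin{lemma}\label{LemSep}
A perfectly reductive $V$-group $\bG$ is the perfection of an integral flat $V$-scheme $X$ of finite presentation. Over any base, a perfectly reductive group is separated.
\end{lemma}
\begin{proof}
Choose a finitely presented $X$ with perfection $\bG$. Its fibres are irreducible of the same dimension $d$. The reduced closure $X'$ of the generic fibre contains the unit section, so meets every fibre. All fibres of $X'$ then have dimension $d$ \cite[14.3.10]{EGA}, so $X'$ has the same points as $X$. It is flat and of finite type, hence of finite presentation \cite[I, 3.4.7]{RG}. We replace $X$ by $X'$.

For the second claim, by the valuative criterion it suffices to show that any $g\in\bG(V)$ with $g_F=1$ is trivial. Let $\Omega$ be an affine open containing the unit section. The inclusion and the translation by $g$ are morphisms $\Omega\cap g^{-1}\Omega\to\Omega$ which agree generically, so they are equal. Their source meets the special fibre, because that fibre is irreducible. Hence $g$ is trivial on the special fibre. So $g\in\Omega(V)$, and $g_F=1$ gives $g=1$.
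\end{proof}

\subsubsection{}\label{Cited}
We will use the following two theorems.
\begin{enumerate}[(a)]
\item If $X$ is flat and of finite presentation over $V$, with reduced generic fibre, then there is a finite morphism $X'\to X$, which is an isomorphism on generic fibres, such that $X'$ is flat and of finite presentation with geometrically reduced fibres. This is the reduced fibre theorem \cite[Theorem~$2.1'$]{BLR}, \cite[Theorem~3.5.5]{Te}. The alteration of the base allowed there has a section over $V$.
\item If $\cG$ is a smooth separated group scheme of finite presentation, all of whose geometric fibres have reductive identity component, then $\cG^\circ$ is a reductive group scheme which is open and closed in $\cG$ \cite[Proposition~3.1.3]{Co}.
\end{enumerate}

\begin{lemma}\label{LemNormal}
A flat $V$-scheme $Y$ of finite presentation, with geometrically reduced fibres and smooth generic fibre, is normal.
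\end{lemma}
\begin{proof}
The ring $V$ is the filtered union of its normal finitely generated subrings, and the hypotheses descend to all large enough ones \cite[9.7.7, 11.2.6]{EGA}. So we may work over a normal noetherian domain, and apply Serre's criterion. The generic fibre is regular. At a point $y$ over a non-generic point $s$, the dimension and the depth of $\cO_{Y,y}$ are the sums of those of $\cO_s$ and $\cO_{Y_s,y}$. If the dimension is one, then $\cO_s$ is a discrete valuation ring and $\cO_{Y_s,y}$ is a field, so $\cO_{Y,y}$ is regular. If it is at least two, then so is the depth, since $\cO_s$ is normal and $Y_s$ is reduced.
\end{proof}

\begin{prop}\label{PropVal}
Every perfectly reductive $V$-group $\bG$ has a covering.
\end{prop}
\begin{proof}
Take $X$ as in Lemma~\ref{LemSep}, and write $\bG_F=G_{\perf}$ for a reductive $F$-group $G$. Replacing $G$ by a Frobenius twist, we can assume that $\bG_F\to X_F$ factors through a morphism $G\to X_F$, which is then finite. The integral closure of $\cO_X$ in $\cO_G$ is the union of its finite quasi-coherent subalgebras. A large enough one defines a finite $X$-scheme which is flat over $V$ and has generic fibre $G$. Applying \ref{Cited}(a) to it, we obtain a finite surjection $\cG\to X$ with $\cG_F=G$, where $\cG$ is flat and of finite presentation over $V$ with geometrically reduced fibres.

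We extend the group law of $G$ to $\cG$. Let $Y$ be $\cG\times_V\cG$, $\cG$ or $\Spec V$, and let $f:Y_F\to G$ be the multiplication, inversion or unit. The scheme $Y$ is integral, and normal by Lemma~\ref{LemNormal}. The corresponding operation of $\bG$ gives a morphism $Y_{\perf}\to X$, which on the generic fibre is induced by $f$. By normality, a rational function on $Y$ which is regular on an open subset of $Y_{\perf}$ is regular on the same open subset of $Y$. So this morphism factors through $Y$. Since $\cG\to X$ is finite and $Y$ is normal, its generic lift $f$ extends to $Y\to\cG$.

The group axioms hold because they hold generically and $\cG$ is flat and separated. For the same reason $\nu:\cG_{\perf}\to\bG$ is a homomorphism. A flat finitely presented group scheme with geometrically reduced fibres is smooth. For a geometric point $s$, the map $(\cG_s^\circ)_{\perf}\to\bG_s$ is integral and surjective. Hence $\cG_s^\circ$ is affine, and its unipotent radical is finite and therefore trivial. As $\cG$ is connected, \ref{Cited}(b) shows that it is a reductive group scheme. It is split because $V$ is strictly henselian. So $\nu$ is a covering.
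\end{proof}

\subsection{The torsor of coverings}
Let $\bG$ be a perfectly reductive group over an affine scheme $S$, and let $U$ denote an affine perfect $S$-scheme.

\begin{lemma}\label{LemKer}
The kernel of a covering $q:\bH_{\bX,U}\to\bG_U$ is $Z_{\cX}$ for a standard root datum $\cX=\cX(q)\subset\underline{\bX}$, and $q$ induces an isomorphism $\bH_{\cX}\cong\bG_U$.
\end{lemma}
\begin{proof}
The kernel is closed by Lemma~\ref{LemSep}. It is pfp and integral over $U$, so its fibres are finite of bounded order. They are central, so they lie in the kernel of $\bH_{\bX}\to\bH_{\bX_0}$, where $\bX_0=n\bX+\mZ\Delta$ for a suitable $n\ge1$. Now apply \ref{Dual}. The last claim holds since $q$ is a v-cover.
\end{proof}

\begin{lemma}\label{LemVlocal}
There is a pfp v-cover of $S$ which is a finite disjoint union of affine schemes over which $\bG$ has a covering. The rational type of the fibres of $\bG$ is locally constant on $S$.
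\end{lemma}
\begin{proof}
Represent each valuation bounded by $1$ on $\cO(S)$ by a map to a valuation ring $V_i$ with algebraically closed fraction field. Then $S'=\Spec\prod_iV_i$ is a v-cover of $S$. Its connected components are the spectra of the ultraproducts of the $V_i$, see the proof of \cite[Lemma~6.2]{BS}. These are again valuation rings with algebraically closed fraction field, so Proposition~\ref{PropVal} applies to them.

Each component is the limit of its open and closed neighbourhoods. By \ref{Facts}(a) and quasi-compactness, $\bG$ has a covering over each member of a finite open and closed partition of $S'$. Now $S'$ is a limit of affine pfp $S$-schemes, which are all v-covers, and the partition and coverings descend to one of them. The last claim follows since v-covers are submersive.
\end{proof}

\subsubsection{}
Assume that all fibres of $\bG$ have rational type $E$. We set
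$$I(U)=\varinjlim_{\bX\in\cL}\{\text{coverings }\bH_{\bX,U}\to\bG_U\},$$
with transition maps given by composition with $\bH_{\bX'}\to\bH_{\bX}$ for $\bX\subset\bX'$. Since $\bG$ is separated, any homomorphism $\bH_{\bX,U}\to\bG_U$ is affine. So it is integral if and only if it is universally closed, and being a covering is a v-local condition. Hence $I$ is a v-sheaf. The group $\cA$ acts on it by $q\cdot a=q\phi_a$. The subsheaf $\cX(q)\subset\underline{E}$ depends only on the class of $q$, and
\begin{equation}\label{eqEquiv}
\cX(q\cdot(g,\gamma))=\gamma^{-1}\cX(q).
\end{equation}

\begin{prop}\label{PropTorsor}
The sheaf $I$ is an \'etale locally trivial $\cA$-torsor.
\end{prop}
\begin{proof}
Take $q,q'\in I(U)$. By Lemma~\ref{LemKer} there is a homomorphism $r:\bG_U\to\bH_{\bX_0,U}$, with finite kernels on fibres, such that $rq=\phi_1$. By Lemma~\ref{LemIsog}, $rq'=\phi_a$ for a unique $a\in\cA(U)$. Represent $q'$ and $q\cdot a$ on the same $\bH_{\bX,U}$. They agree after composing with $r$. On each geometric fibre their ratio is thus a morphism from a connected scheme to a finite group, which is trivial at the identity. Hence $q'=q\cdot a$, and $a$ is unique with this property.

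By Lemma~\ref{LemVlocal}, $I$ is therefore a v-torsor with a section over a pfp v-cover. We apply Lemma~\ref{LemTorsor} first to the $\Gamma$-torsor $I/\bH^{\ad}$, and then to the $\bH^{\ad}$-torsor lying over an \'etale local section of it.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{ThmMain}}

\begin{proof}
Part (1) follows from Propositions~\ref{PropPinch} and~\ref{PropTorsor} and Lemma~\ref{LemKer}.

For part (2), we can fix the rational type $E$, by Lemmas~\ref{LemStandard} and~\ref{LemVlocal}. An $\cA$-torsor $I$ is the same as a $\Gamma$-torsor $J=I/\bH^{\ad}$ together with a torsor under the twist of $\bH^{\ad}$ by $J$. By Lemma~\ref{LemStandard}, a pair $(\cD,P)$ is thus the same as an $\cA$-torsor $I$ together with a locally standard subsheaf of $I\times^{\cA}\underline{E}$. To $\bG$ we attach its torsor of coverings and the subsheaf glued from the $\cX(q)$ by \eqref{eqEquiv}. Its stalks are as claimed, by Proposition~\ref{PropPinch}.

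Both sides are \'etale stacks, by part (1) and descent of affine schemes, so we may work locally. Every pair is locally trivial with $\cD$ standard, and then comes from $\bH_{\cX}$. Next take two groups $\bG,\bG'$ and a section $q$ of $I$. Isomorphisms between the two pairs correspond to the sections $q'$ of $I'$ with $\cX(q')=\cX(q)$. By Lemma~\ref{LemKer}, these are precisely the $q'$ of the form $fq$ for an isomorphism $f:\bG\to\bG'$, and $f$ is unique.
\end{proof}

\subsection{Locally constant groups}

\begin{theorem}\label{ThmConst}
For a perfectly reductive $S$-group $\bG$, the following are equivalent:
\begin{enumerate}[(a)]
\item The root datum $\cD$ of $\bG$ is locally constant;
\item \'Etale locally, $\bG$ is the perfection of a split reductive group scheme;
\item \'Etale locally, $\bG$ is the perfection of a group scheme of finite presentation;
\item \'Etale locally, $\bG$ has a homomorphism to a group scheme $\cG$ of finite presentation which is injective on geometric points.
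\end{enumerate}
\end{theorem}
\begin{proof}
That (a) implies (b) follows from Theorem~\ref{ThmMain}, and (b)$\Rightarrow$(c)$\Rightarrow$(d) is clear. Assume (d). We may suppose that $\bG=\bH_{\cX}$ over $U$, and that the group $C$ of \ref{Dual} is constant over $U$. For $c\in C$, its image $g\in\cG(U)$ has order prime to $p$. The closed set of points $u$ with $c\in(Z_{\cX})_u$ is the locus where $g=1$. It suffices to show that this locus is open.

At one of its points, let $\mathfrak a$ be the finitely generated ideal of the local ring $\cO$ which defines the equation $g=1$. The kernel of $\cG(\cO/\mathfrak a^2)\to\cG(\cO/\mathfrak a)$ is an $\cO$-module, so is killed by $p$. Hence $g=1$ modulo $\mathfrak a^2$. Thus $\mathfrak a=\mathfrak a^2$, so $\mathfrak a=0$, and $g=1$ on a neighbourhood.
\end{proof}

\begin{corollary}
Let $\cG$ be a group scheme of finite presentation over any $\mF_p$-scheme, not necessarily flat or affine. If its reduced geometric fibres are connected reductive of locally constant dimension, then $\cG_{\perf}$ is \'etale locally the perfection of a split reductive group scheme.
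\end{corollary}

\section{Localisation at a set of primes}\label{SecR}
Fix a subring $R\subsetneq\mQ$. In this section $\ell$ runs over the primes which are not invertible in $R$, and $K,K'$ are compact connected Lie groups. We write $D=(W,L,\{P_\sigma\})$ for the root datum of $K$, with $L$ the cocharacter lattice and $P_\sigma$ spanned by a coroot, and similarly $D'$ for $K'$.

\subsection{Main result}
Let $\Sigma_R$ be the set of squarefree integers which are squares in $\mQ_\ell$ for all $\ell$. Let $m$ be the number of irreducible factors of $W'$ which contain $-1$.

\begin{theorem}\label{ThmR}
The homotopy classes of homotopy equivalences $BK_R\to BK'_R$ are in bijection with
$$\Sigma_R^m\times\big(W'\backslash\Iso(R\otimes D,R\otimes D')\big).$$
In particular, $BK_R\simeq BK'_R$ if and only if $R\otimes D\cong R\otimes D'$.
\end{theorem}

\begin{remark}\label{RemR}
\begin{enumerate}
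\item If only finitely many primes are invertible in $R$, then $\Sigma_R=\{1\}$, since a non-square integer is a non-square modulo infinitely many primes.
\item The theorem fails for $R=\mQ$. The Weyl groups of $SU(2)\times SU(4)$ and $SU(3)\times Sp(2)$ are not isomorphic, but both have degrees $2,2,3,4$. So the two classifying spaces are rationally equivalent.
\end{enumerate}
\end{remark}

\subsection{Completions}

\subsubsection{}\label{AG}
Let $N$ be the space of homotopy equivalences $BK_R\to BK'_R$. Let $N_\ell$ be the analogous space for the $\ell$-completions, and put $\hat N=\prod_\ell N_\ell$. We use the following results.
\begin{enumerate}[(a)]
\item Lifting to maximal tori gives a bijection $\pi_0N_\ell\cong W'\backslash\Iso(\mZ_\ell\otimes D,\mZ_\ell\otimes D')$ \cite[Theorem~1.2]{AG}.
\item Multiplication by the centre induces a homotopy equivalence from $BZ(K)^\wedge_\ell$ to the identity component of $\Map(BK^\wedge_\ell,BK^\wedge_\ell)$ \cite[Theorems~1.3 and~1.4]{DW}.
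\end{enumerate}

\begin{lemma}\label{LemArith}
The map $\pi_0N\to\pi_0\hat N$ is injective. Its image consists of the families $(\theta_\ell)$ for which all $\theta_\ell^*$ are induced by a single isomorphism of invariant rings $\varphi:\mQ[L']^{W'}\to\mQ[L]^W$. The non-empty homotopy fibres of $N\to\hat N$ are connected, and their homotopy groups are $\mQ$-vector spaces.
\end{lemma}
\begin{proof}
Put $\mA=\mQ\otimes\prod_\ell\mZ_\ell\subset\prod_\ell\mQ_\ell$. The ring $H^*(BK';\mQ)=\mQ[L']^{W'}$ is polynomial on generators of even degrees $n_i$. For $B=\mQ,\mA$, let $Y_B$ be the product of the Eilenberg--MacLane spaces $K(B,n_i)$. The arithmetic square \cite{Su} presents $BK'_R$ as the homotopy pullback of
$$\textstyle\prod_\ell (BK')^\wedge_\ell\to Y_{\mA}\leftarrow Y_{\mQ}.$$
Apply $\Map(BK,-)$. We have $\pi_j\Map(BK,Y_B)=\bigoplus_iH^{n_i-j}(BK;\mQ)\otimes B$. This vanishes for odd $j$, and the map from $B=\mQ$ to $B=\mA$ is injective for all $j\geq0$. So the non-empty homotopy fibres of $\Map(BK,Y_{\mQ})\to\Map(BK,Y_{\mA})$ are connected, with $\mQ$-vector spaces as homotopy groups. The homotopy fibres of the parallel map in the pullback square are the same. The lemma follows, since a map $BK_R\to BK'_R$ is an equivalence if and only if all its completions are.
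\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmR}]
Over a field of characteristic zero, two linear isomorphisms which induce the same map on invariant rings differ by an element of $W'$. Indeed, invariants separate orbits, and a vector space is not a finite union of proper subspaces.

Take $(\theta_\ell)$ and $\varphi$ as in Lemma~\ref{LemArith}. The linear isomorphisms inducing $\varphi$ form a $\mQ$-scheme of finite type. It has a $\mQ_\ell$-point, so it has a point $\theta$ over $\overline{\mQ}$. Under any embedding $\overline{\mQ}\to\overline{\mQ}_\ell$ we have $\theta\in W'\theta_\ell$. Conversely, a Galois-stable orbit $W'\theta$ induces a map on invariants which is defined over $\mQ$. So $\pi_0N$ is the set of Galois-stable orbits $W'\theta$ such that, for every $\ell$ and every embedding, $\theta$ is an isomorphism of $\mZ_\ell$-root data.

For such an orbit we have $\theta W\theta^{-1}=W'$, and $\tau(\theta)=z_\tau\theta$ with $z_\tau\in W'$ for each Galois automorphism $\tau$. Applying $\tau$ to the equations $\theta w\theta^{-1}=w'$ shows that $z_\tau$ is central. The centre of $W'$ is $\{\pm1\}^m$, generated by the elements $1-2e_j$, where $e_j$ projects onto the $j$-th factor containing $-1$. So $z$ is an $m$-tuple of quadratic characters, corresponding to squarefree integers $d_1,\dots,d_m$. Since $\theta$ is defined over each $\mQ_\ell$, all $d_j$ lie in $\Sigma_R$.

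Fix square roots, and for any $d\in\Sigma_R^m$ put
$$u_d=1+\textstyle\sum_j(\sqrt{d_j}-1)e_j .$$
Each $\sqrt{d_j}$ is a unit in $\mZ_\ell$, because $d_j$ is squarefree. Hence $\sqrt{d_j}-1\in2\mZ_\ell$, also for $\ell=2$. As $2e_j$ preserves $L'$, the map $u_d$ preserves $\mZ_\ell\otimes L'$. It has unit determinant, commutes with $W'$ and multiplies each coroot by a unit. So $u_d$ is an automorphism of $\mZ_\ell\otimes D'$.

For the tuple $d$ attached to $\theta$ we have $\tau(u_d)=z_\tau u_d$. Thus $\theta_0=u_d^{-1}\theta$ is defined over $\mQ$. It is an isomorphism of root data over every $\mZ_\ell$, and hence over $R$. Conversely, every pair $(d,\theta_0)$ gives an orbit $W'u_d\theta_0$ of the required kind, and this orbit determines $d$ and $W'\theta_0$.
\end{proof}

\section{Disconnected groups}\label{SecDisc}
In this section $k=\overline{\mF}_p$ and $\ell$ runs over the primes different from $p$. For a compact Lie group $K$ with component group $\pi$, we write $BK_{\frac1p}$ for the fibrewise localisation of $BK\to B\pi$ away from $p$. It has fundamental group $\pi$ and universal cover $(BK^\circ)_{\frac1p}$.

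\subsection{Main result}

\subsubsection{}
Fix a valuation ring $\Lambda$ of $\overline{\mQ}\subset\mC$ with residue field $k$. Take a pinned split reductive group $G$ over $\Lambda$, a finite group $\pi$ acting on it by pinned automorphisms, and a normalised $2$-cocycle $c$ of $\pi$ with values in the torsion of $Z_G(\Lambda)$. We call the group scheme
$$\cG=G\times\pi,\qquad(g,x)(h,y)=(g\,x(h)\,c(x,y),\,xy),$$
a {\bf model}. It yields a perfect group $\bG=(\cG_k)_{\perf}$ and a maximal compact subgroup $K<\cG(\mC)$.

\begin{theorem}\label{ThmDisc}
\begin{enumerate}
\item Every compact Lie group comes from a model. So does every affine group scheme of perfect finite type over $k$ with perfectly reductive identity component.
\item For two models $\cG,\cG'$ there is a bijection, compatible with composition, between the $\bG'(k)$-conjugacy classes of isomorphisms $\bG\to\bG'$ and the homotopy classes of homotopy equivalences $BK_{\frac1p}\to BK'_{\frac1p}$.
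\end{enumerate}
Consequently, $\bG\mapsto BK_{\frac1p}$ is a bijection from isomorphism classes to homotopy types, and $\mathrm{Out}(\bG)$ is the group of homotopy classes of self-equivalences of $BK_{\frac1p}$.
\end{theorem}

\begin{proof}[Proof of (1)]
Consider either the complexification of $K$ or the group $\bG$. The stabiliser of a pinning of the identity component is an extension of $\pi$ by the centre of that component. A set-theoretic section gives a pinned action and a cocycle, which determine the group.

Over $\mC$, the centre modulo its torsion is a $\mQ$-vector space. So the cocycle can be chosen with torsion values, and these lie in $Z_G(\Lambda)$.

Over $k$, the group $\pi$ acts on the based $\mZ[1/p]$-root datum. Choose a $\mZ$-lattice $L$ spanning the cocharacter module and stable under the finite group $W\rtimes\pi$. With the submodules $L\cap P_\sigma$, it is a based $\mZ$-form on which $\pi$ acts. Let $G$ be the corresponding pinned group. By \ref{Pinned}, $(G_k)_{\perf}\cong\bG^\circ$ equivariantly. The cocycle lifts, since reduction identifies the prime-to-$p$ torsion of $Z_G(\Lambda)$ with $Z_G(k)$.
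\end{proof}

\subsection{Comparison of classifying spaces}

\subsubsection{}\label{Comparison}
For a stack or a space $\mathfrak X$, let $\Pi_\ell(\mathfrak X)$ be the space of maps of $E_\infty$-algebras $R\Gamma(\mathfrak X,\overline{\mF}_\ell)\to\overline{\mF}_\ell$, using \'etale cohomology in the first case. This is a functor of $\infty$-categories. For a simply connected space of finite type, $\Pi_\ell(\mathfrak X)$ is the $\ell$-completion, by Mandell's theorem \cite{Ma}.

The morphisms of classifying stacks
$$B\bG^\circ\to BG_k\to BG\leftarrow BG_{\mC}$$
induce isomorphisms on \'etale cohomology with coefficients in $\overline{\mF}_\ell$. For the first this is invariance under perfection, and for the others see \cite[Proposition~8.8]{Fr2}. Indeed, each $G^n$ is an affine space bundle over a torus torsor over a smooth proper scheme. So its higher direct images on $\Spec\Lambda$ are constant and commute with base change. Together with Artin's comparison theorem, we obtain
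\begin{equation}\label{eqComp}
\Pi_\ell(B\bG^\circ)\;\simeq\;(BK^\circ)^\wedge_\ell .
\end{equation}
By construction, \eqref{eqComp} is natural for morphisms between the stacks $BG$ over $\Lambda$ and their $2$-isomorphisms. In particular, it is equivariant for the action of $\pi$ on the $\pi$-torsor $BG\to B\cG$.

\subsubsection{}
Let $M$ be the groupoid of isomorphisms of $k$-stacks $B\bG^\circ\to B\bG'^\circ$, viewed as a space. It is the action groupoid of $\bG'^\circ(k)$ on $\Iso(\bG^\circ,\bG'^\circ)$. Define $N$ and $\hat N$ as in \ref{AG}, for $K^\circ$, $K'^\circ$ and $R=\mZ[1/p]$. Then $\Pi_\ell$ and completion give $\pi\times\pi'$-equivariant maps
\begin{equation}\label{eqMN}
M\to\hat N\leftarrow N .
\end{equation}

\begin{prop}\label{PropMN}
The two maps in \eqref{eqMN} have the same image on $\pi_0$. Their non-empty homotopy fibres are connected, with $\mQ$-vector spaces as homotopy groups.
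\end{prop}
\begin{proof}
By \cite[Theorem~4.3.1]{CW}, we have $\pi_0M=W'\backslash\Iso(R\otimes D,R\otimes D')$. Take an isomorphism preserving the maximal tori and inducing $\theta$ on cocharacters. For large $j$, both $p^j\theta$ and $p^j$ lift to homomorphisms of tori over $\Lambda$. By naturality of \eqref{eqComp}, the image of our isomorphism in $\pi_0N_\ell$ is the class of $\mZ_\ell\otimes\theta$. So $\pi_0M\to\pi_0\hat N$ is injective. Its image is that of $\pi_0N$, by the proof of Theorem~\ref{ThmR} and Remark~\ref{RemR}(1).

The claim about fibres holds for $N$ by Lemma~\ref{LemArith}. For $M$, composing with an isomorphism reduces us to $\cG=\cG'$ and the component of the identity. This component is $BZ$, where $Z=Z_G(k)$ is the prime-to-$p$ torsion in $Z_G(\Lambda)$. By naturality of \eqref{eqComp} for the $2$-automorphisms given by $Z$, and by \ref{AG}(b), the map in question is
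$$\textstyle BZ\to\prod_\ell BZ(K^\circ)^\wedge_\ell\simeq\prod_\ell(BZ)^\wedge_\ell .$$
Now $Z$ is the product of a finite group of order prime to $p$ and some copies of $\mQ/R$. On the finite factor the map is an equivalence. On each copy of $\mQ/R$ it is the connecting map of the extension $\prod_\ell\mZ_\ell\to\mA\to\mQ/R$. Its homotopy fibre is then $K(\mA,1)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{ThmDisc}}

\begin{proof}[Proof of (2)]
Let $\hat N_0\subset\hat N$ be the union of the components in the common image. Fix an isomorphism $\pi\cong\pi'$, so that $\pi$ acts on $M$, $N$ and $\hat N_0$. We claim that the maps of homotopy fixed points
$$M^{h\pi}\to\hat N_0^{h\pi}\leftarrow N^{h\pi}$$
are bijective on $\pi_0$. A homotopy fibre of either map is the space of sections of a fibration over $B\pi$, whose fibre $\Phi$ is as in Proposition~\ref{PropMN}. The obstructions to the existence and uniqueness of a section lie in $H^{i+1}(\pi,\pi_i\Phi)$ and $H^i(\pi,\pi_i\Phi)$ for $i\geq1$. These vanish because $\pi$ is finite. The vanishing of the latter groups also makes the Postnikov tower of section spaces surjective on $\pi_1$, so there is no $\varprojlim^1$ term. Hence the space of sections is non-empty and connected, which proves the claim.

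Now consider the following three spaces:
\begin{itemize}
\item the isomorphisms of stacks $B\bG\to B\bG'$;
\item the equivalences $B\pi\to B\pi'$ together with compatible equivalences of all fibrewise $\ell$-completions of $BK$ and $BK'$, whose restriction to the fibres lies in $\hat N_0$;
\item the homotopy equivalences $BK_{\frac1p}\to BK'_{\frac1p}$.
\end{itemize}
Each maps to the space of equivalences $B\pi\to B\pi'$, and the respective homotopy fibres are $M^{h\pi}$, $\hat N_0^{h\pi}$ and $N^{h\pi}$. The first and third spaces map to the second, by $\Pi_\ell$ and by completion. By the claim, both maps are bijective on $\pi_0$. They respect composition, since they are given by functors. Finally, the components of the first space are the conjugacy classes of isomorphisms $\bG\to\bG'$.
\end{proof}

\section{Examples in rank one}\label{SecEx}
We assume that $p$ is odd, and write $\cO=\mF_p[t^{1/p^\infty}]$ and $\mathfrak m=(t^{1/p^\infty})\subset\cO$.

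\subsection{Pinched groups}

\begin{example}
Write $\cO((SL_2)_{\perf})=M_+\oplus M_-$ for the eigenspaces of translation by $-1$. By Proposition~\ref{PropPinch},
$$(\cO\otimes M_+)\oplus(\mathfrak m\otimes M_-)$$
is the coordinate ring of a perfectly reductive $\cO$-group. It is torsion free, hence flat. Its fibres are $(SL_2)_{\perf}$ for $t\neq0$ and $(PGL_2)_{\perf}$ for $t=0$. By Theorem~\ref{ThmConst}, it has no faithful representation on a vector bundle, and it is not the perfection of any group scheme of finite presentation.
\end{example}

\begin{example}
Isomorphic fibres do not force local constancy. Pinch the multiplicative group, with coordinate $x$, along $\{\pm1\}$ at $t=0$. The coordinate ring is the perfection of $\cO[x^{\pm2},tx]$. Every fibre is a one-dimensional perfect torus, but the specialisation map at the origin is the inclusion $2\mZ[1/p]\subset\mZ[1/p]$. The comultiplication
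$$tx\mapsto t^{1/p}x\otimes t^{1-1/p}x$$
shows where perfection is needed.
\end{example}

\begin{example}
Flatness is not automatic. Make either construction at the origin of the perfect plane with coordinates $s,t$, and let $I$ be the radical ideal of the origin. The Koszul complex of $(s,t)$ shows that the quotient by $I$ has a non-zero $\mathrm{Tor}_2$. So $I$ is not flat, and by \eqref{eqB} neither is the group.
\end{example}

\subsection{Monodromy}

\begin{example}
For $SL_2$ we have $\Gamma=p^{\mZ}$, generated by Frobenius. The perfection of a split nodal cubic carries a non-trivial \'etale $\mZ$-torsor, and twisting by it gives a locally constant form of $(SL_2)_{\perf}$. This is not the perfection of a reductive group scheme. Indeed, every semisimple group scheme of rank one is an inner form of a split group, so has trivial $J(\cD)$. Hence the words `\'etale locally' cannot be replaced in Theorem~\ref{ThmConst}(b) by the assertion that $\bG$ is globally the perfection of a reductive group scheme.
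\end{example}

\end{document}
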